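\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{Invaded sets and spreading speeds for nonlocal Fisher-KPP equations with arbitrary time dependence}}
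\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a sublinear error, the region invaded by solutions of a nonlocal Fisher-KPP equation whose thin-tailed kernel and growth rate depend on time in an arbitrary measurable way. No mean value is assumed. The region is the reachable set of a control problem. Outside a set of times of logarithmic density zero it is an interval, whose ends are given by a minimization over nonincreasing decay rates. When the coefficients have Ces\`aro means, we compute the minimal and maximal spreading speeds exactly. This removes the uniform mean and endpoint assumptions from a theorem of Jin and Zhou and gives a necessary and sufficient condition for their speed formula. Examples show that, even with uniform means, a spreading speed need not exist and the invaded region can be disconnected.

\vspace{0.2in}
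\noindent\textbf{Key words}. spreading speed; time-dependent kernel; nonlocal dispersal; large deviations.

\vspace{0.1in}
\noindent\textbf{2020 Mathematics Subject Classification}. 35K57; 35B40; 45K05; 60F10.
\end{abstract}

\section{Introduction}

This paper concerns the propagation of solutions of
\begin{equation}\label{Pb}
\begin{cases}
\displaystyle \partial_tu(t,x)=\int_\R K(t,y)[u(t,x-y)-u(t,x)]\dd y+u(t,x)f(t,u(t,x)),&t>0,\ x\in\R,\\
u(0,x)=u_0(x),&x\in\R.
\end{cases}
\end{equation}
The datum $u_0\not\equiv0$ is continuous and compactly supported, with $0\le u_0\le1$. The kernel $K$ is nonnegative, and $f$ is of KPP type with linear growth rate $r(t)=f(t,0)$.

For the local equation of Fisher \cite{Fi} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}, such data spread at the speed predicted by the linearization at zero \cite{AW}. The same holds for autonomous nonlocal models; see \cite{WZ,XLR}, and \cite{ADR,GLL} for the invasion shape in higher dimensions.

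With general time dependence, spreading has been estimated through least means and generalized principal eigenvalues \cite{NR,BN}. The resulting bounds match when the coefficients have uniform means, but not in general. Ducrot and Jin \cite{DJ} obtained bounds of this kind for \eqref{Pb} with a time-independent kernel, and left open the behavior of the solution between them.

The closest work to ours is that of Jin and Zhou \cite{JZ}. They suppose that $r$ and $K(\cdot,y)$ have uniform means $\bar r$ and $\overline K(y)$, that $\overline K\not\equiv0$, and that the envelope $\esssup_tK(t,y)$ has an exponential moment. Let $i_+$ be the abscissa of convergence of the envelope. Their Theorem~2.7 gives the rightward speed
\begin{equation}\label{eq:JZ}
c_+^*=\inf_{0<\lambda<i_+}\frac{H(\lambda)}\lambda,\qquad H(\lambda)=\bar r+\int_\R(e^{\lambda y}-1)\overline K(\mathrm dy).
\end{equation}
In the \emph{strict endpoint case}, where $i_+<\infty$ and $H'(i_+)<H(i_+)/i_+$ as left limits, they also require $H=\infty$ on $(i_+,\infty)$. They show by an example that \eqref{eq:JZ} can fail otherwise, and the true speed is left undetermined.

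\vspace{1ex}
We prove three results, none of which uses an envelope or a uniform mean.
\begin{itemize}
\item Theorem~\ref{thm:set} identifies the invaded region up to $o(t)$, at all large times and for arbitrary time dependence.
\item Theorem~\ref{thm:front} gives an explicit formula for the two fronts. It holds outside a sparse set of times, and at all times for separable or rapidly decaying kernels. For compactly supported data and two-sided thin tails, this settles the question left in \cite{DJ}.
\item Theorem~\ref{thm:speeds} computes the minimal and maximal spreading speeds when Ces\`aro means exist. They have the form \eqref{eq:JZ}, with $i_+$ replaced by two exponents of the time-integrated kernel. This decides exactly when the formula of \cite{JZ} is correct.
\end{itemize}

The proofs compare \eqref{Pb} with a Poisson jump process on finitely many long time intervals. The constraint in our control problem, that the growth after each time must pay for the motion after that time, is that of Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. It also governs branching random walks in macroscopically varying environments \cite{FZ,Ma}, and its Lagrange multiplier is a monotone decay rate in \cite[Proposition~1.1]{Ma}. Those works have a limiting Hamiltonian. Here there is none, and single jumps of length comparable to $t$ contribute at leading order. Such jumps make the problem nonconvex and must be treated as discrete controls. Unequal minimal and maximal speeds were previously found to arise from oscillating initial tails \cite{HN} and from slowly varying media \cite{GGN}.

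Section~\ref{sec2} contains the statements and Section~\ref{sec:pre} the comparison and large deviation lemmas. The theorems are proved in Section~\ref{sec:proof}. The examples of Section~\ref{sec:ex} show that the two speeds can differ and that the exceptional times cannot be removed.

\section{Assumptions and main results}\label{sec2}

Two assumptions are in force throughout. The first is that of \cite{JZ} without the mean value.

\begin{assumption}\label{ass:f}
The function $f:[0,\infty)\times[0,1]\to\R$ is measurable in $t$ and $L$-Lipschitz in $u$. Moreover $f(t,1)=0$, and for $0<u<1$,
$$\essinf_{t\ge0}f(t,u)>0,\qquad f(t,u)\le r(t):=f(t,0).$$
\end{assumption}

Thus $0<r_0:=\essinf r\le r(t)\le L$ and $f(t,u)\ge r(t)-Lu$.

\begin{assumption}\label{ass:k}
The kernel $K\ge0$ is measurable and not almost everywhere zero, and for some $\eta>0$,
$$\esssup_{t\ge0}\int_\R K(t,y)e^{2\eta|y|}\dd y<\infty.$$
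\end{assumption}

We omit the differentials in double integrals against $K$; the outer variable is time. Set
$$R(s,t)=\int_s^tr(\tau)\dd\tau,\qquad D(t)=\int_0^t\!\int_\R yK,\qquad U(t,x)=u(t,x+D(t)),$$
so that $U$ is the solution in the frame of the mean drift. Set also
$$\rho=\rho(T)=\frac T{(\log T)^5},\qquad h(g)=g\log g-g+1,\qquad \gamma(s,y)=-\log\int_0^s\!\int_{y-1}^{y+1}K .$$

\begin{definition}\label{def:strategy}
A \emph{tilt} is a bounded measurable function $g\ge0$ on $[0,T]\times\R$ with $g=1$ for $|y|>\rho$. A \emph{leap} is a pair $(s,y)$ with $0\le s\le T$ and $|y|\ge\rho$. A \emph{strategy} $\sigma$ consists of a tilt and a finite list of leaps $(s_i,y_i)$, possibly empty or with repetitions. Its endpoint and its cost after time $s$ are
$$x(\sigma)=\int_0^T\!\int_\R y(g-1)K+\sum_iy_i,\qquad
\mathcal C_\sigma(s)=\int_s^T\!\int_\R h(g)K+\sum_{s_i\ge s}\gamma(s_i,y_i).$$
For $\delta\ge0$, let
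$$\Omega_\delta(T)=\{x(\sigma):\ \mathcal C_\sigma(s)\le R(s,T)+\delta T\ \text{ for all }s\in[0,T]\},\qquad\Omega(T)=\Omega_0(T).$$
\end{definition}

The first theorem says that $\Omega(T)$ is the invaded region, up to errors $o(T)$ in time and space.

\begin{theorem}\label{thm:set}
There is a function $\xi(T)=o(T)$ such that, for every $\varepsilon\in(0,1)$,
\begin{align}
&\lim_{T\to\infty}\ \sup\{U((1-\varepsilon)T,x):\ \operatorname{dist}(x,\Omega(T))\ge\varepsilon T\}=0,\label{eq:set-up}\\
&\lim_{T\to\infty}\ \inf\{U((1+\varepsilon)T,x+\xi(T)):\ x\in\Omega(T)\}=1.\label{eq:set-low}
\end{align}
\end{theorem}

To describe the fronts, define for a cutoff $B>0$
\begin{equation}\label{eq:X}
X^\pm_B(T)=\inf_{\lambda(\cdot)}\int_0^T\frac1{\lambda(s)}\Big(r(s)+\int_{|y|\le B}K(s,y)\big(e^{\pm\lambda(s)y}-1\big)\dd y\Big)\dd s,
\end{equation}
where $\lambda(\cdot)$ ranges over the positive \emph{nonincreasing} step functions on $[0,T]$. Write $X^\pm(T)=X_T^\pm(T)$. We also need
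$$M(t,\lambda)=\frac1t\int_0^t\!\int_{|y|\le t}e^{\lambda y}K$$
and the exponents
\begin{equation}\label{eq:exponents}
\begin{aligned}
\lambda_\pm^{\out}&=\sup\Big\{\lambda>0:\ \limsup_{t\to\infty}M(t,\pm\lambda)<\infty\Big\},\\
\lambda_\pm^{\inn}&=\sup\Big\{\lambda>0:\ \liminf_{t\to\infty}M(t,\pm\lambda)<\infty\Big\}.
\end{aligned}
\end{equation}
They satisfy $2\eta\le\lambda_\pm^\out\le\lambda_\pm^\inn\le\infty$.

\begin{theorem}\label{thm:front}
There is a set $\mathcal E\subset[1,\infty)$, depending only on $K$, with
$$\int_{\mathcal E\cap[1,t]}\frac{\mathrm ds}s=O\big((\log\log t)^4\big),$$
such that for every $\varepsilon>0$, as $T\to\infty$ with $T\notin\mathcal E$,
\begin{align*}
u(T,\cdot)&\to1\quad\text{uniformly on }[-X^-(T)+\varepsilon T,\ X^+(T)-\varepsilon T],\\
u(T,\cdot)&\to0\quad\text{uniformly outside }[-X^-(T)-\varepsilon T,\ X^+(T)+\varepsilon T].
\end{align*}
One can take $\mathcal E=\emptyset$ if, for both signs,
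\begin{equation}\label{eq:regular}
\lim_{t\to\infty}\frac1t\int_0^t\!\int_{|y|\le\sqrt t}e^{\pm\lambda y}K=\infty\qquad\text{for every }\lambda>\lambda_\pm^\out .
\end{equation}
\end{theorem}

Condition \eqref{eq:regular} is void if all exponential moments of $K(t,\cdot)$ are bounded in $t$. It also holds for $K=d(t)J(y)$ with $\liminf t^{-1}\int_0^td>0$. The growth rate $r$ is arbitrary in both cases.

The next assumption is used only in Theorem~\ref{thm:speeds}.

\begin{assumption}\label{ass:mean}
As $t\to\infty$, $R(0,t)/t\to\bar r$, and the measures $t^{-1}\big(\int_0^tK(s,y)\dd s\big)\dd y$ converge weakly to a measure $\overline K$ with $\overline K(\R\setminus\{0\})>0$.
\end{assumption}

With $H:\R\to(-\infty,\infty]$ as in \eqref{eq:JZ}, set
$$c_\pm^\inn=\inf_{0<\lambda<\lambda_\pm^\inn}\frac{H(\pm\lambda)}\lambda,\qquad
c_\pm^\out=\inf_{0<\lambda<\lambda_\pm^\out}\frac{H(\pm\lambda)}\lambda .$$

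\begin{theorem}\label{thm:speeds}
Let Assumption~\ref{ass:mean} hold. Then $c_+^\inn+c_-^\inn>0$, and:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{t\to\infty}\inf_{at\le x\le bt}u(t,x)=1$ whenever $-c_-^\inn<a<b<c_+^\inn$;
\item[(ii)] $\displaystyle\lim_{t\to\infty}\sup_{x\ge ct}u(t,x)=0$ whenever $c>c_+^\out$;
\item[(iii)] $\displaystyle\limsup_{t\to\infty}\inf_{at\le x\le bt}u(t,x)=1$ whenever $-c_-^\inn<a<b<c_+^\out$;
\item[(iv)] $\displaystyle\liminf_{t\to\infty}\sup_{x\ge ct}u(t,x)=0$ whenever $c>c_+^\inn$.
\end{itemize}
The reflected statements hold on the left. In particular, for $0<\theta<1$ and $x_\theta(t)=\sup\{x:u(t,x)\ge\theta\}$,
$$\liminf_{t\to\infty}\frac{x_\theta(t)}t=c_+^\inn,\qquad\limsup_{t\to\infty}\frac{x_\theta(t)}t=c_+^\out,$$
and a rightward spreading speed exists if and only if $c_+^\inn=c_+^\out$.
\end{theorem}

\begin{corollary}\label{cor:JZ}
Let $K$ and $r$ have uniform means with $\overline K\not\equiv0$, and let the envelope of $K$ have an exponential moment, as in \cite{JZ}. Then $c_+^\inn\le c_+^\out\le c_+^*$, with equalities outside the strict endpoint case. In the strict endpoint case, $c_+^*$ is the rightward spreading speed if and only if
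$$\lim_{t\to\infty}M(t,\lambda)=\infty\qquad\text{for every }\lambda>i_+ .$$
\end{corollary}

\begin{remark}
The endpoint assumption of \cite{JZ} implies the last condition but is not necessary for it; see Example~\ref{ex:nospeed}. By comparison, all our statements of convergence to $1$ extend to nonzero uniformly continuous data with $0\le u_0\le1$. We make no claim on corrections of order smaller than $t$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

Below, $T$ is large and $C$ denotes constants depending only on $K$, $f$ and $u_0$. Terms $o(T)$ may depend on parameters fixed before $T$, but are uniform in points and strategies.

\subsection{Comparison principles and positivity}

Problem \eqref{Pb} has a unique solution, which is uniformly continuous in $x$ and takes values in $[0,1]$. Bounded continuous sub- and supersolutions that are ordered initially remain ordered. See \cite[Proposition~3.1 and Lemma~3.2]{JZ}, whose proofs need only a bound on $\int K(t,y)\dd y$.

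Let $\Pi$ be a Poisson point process on $(0,\infty)\times\R$ with intensity $K$; see \cite{LP}. We call its point $(\tau,y)$ a jump of size $y$ at time $\tau$. Let $S_{s,t}$ be the sum of the jumps in $(s,t]$, and let $Z_{s,t}=S_{s,t}-D(t)+D(s)$. The function $\E\phi(x-S_{s,t})$ solves \eqref{Pb} with $f=0$ and datum $\phi$ at time $s$. We have $\E Z_{s,t}=0$, $\E Z_{s,t}^2\le C(t-s)$, and the exponential formula
\begin{equation}\label{eq:campbell}
\E\exp\sum_{\Pi}\varphi=\exp\iint(e^\varphi-1)K .
\end{equation}
If $\Sigma$ is the sum of the absolute values of the jumps in $(0,T]$, Assumption~\ref{ass:k} gives
\begin{equation}\label{eq:tails}
\E e^{\eta\Sigma}\le e^{CT},\qquad\gamma(s,y)\ge2\eta|y|-\log(Cs).
\end{equation}
In particular, every leap costs at least $\eta\rho$. Young's inequality $ag\le h(g)+e^a-1$, with $a=\eta(1+|y|)$, shows that for a tilt $g$ and an interval $I\subset[0,T]$,
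\begin{equation}\label{eq:young}
\int_I\!\int_\R h(g)K\le(L+1)T\quad\Longrightarrow\quad\int_I\!\int_\R(1+|y|)gK\le CT .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $0\le s<t$.
\begin{itemize}
\item[(a)] $U(t,x)\le e^{R(s,t)}\,\E\,U(s,x-Z_{s,t})$.
\item[(b)] If $q:[s,t]\to(0,1]$ is Lipschitz and $q'(\tau)\le q(\tau)\min_{[0,q(\tau)]}f(\tau,\cdot)$ almost everywhere, then
$$U(t,x)\ge q(t)\,\PP\big(U(s,x-Z_{s,t})\ge q(s)\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is comparison with the linearized equation. For (b), let $\phi=\min\{1,u(s,\cdot)/q(s)\}$. The function $q(\tau)\E\phi(x-S_{s,\tau})$ takes values in $[0,q(\tau)]$, so it is a subsolution of \eqref{Pb}. It lies below $u$ at time $s$, hence at time $t$.
\end{proof}

For a time interval $I$, write $\nu_I(y)=\int_IK(\tau,y)\dd\tau$. The next lemma is a quantitative form of \cite[Lemma~3.3]{JZ}.

\begin{lemma}\label{lem:pos}
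There are $t_0,w,c>0$ and a compact interval $I_0$ with $\min_{I_0}u_0>0$ such that, for all $k\ge1$,
$$\nu_{(0,t_0]}^{*2k}*\mathbf 1_{I_0}\ge c^k$$
on an interval of length $kw$ with center $\xi_k=O(k)$.
\end{lemma}

\begin{proof}
Choose $t_0$ so that $j=\min\{1,\nu_{(0,t_0]}\}$ is nonzero in $L^1$. Then $j*j$ is continuous and nonzero, so $j*j\ge c_1>0$ on some interval $[\alpha,\alpha+3w]$. Reducing $w$, we may take $|I_0|=w$. If $p'-p\ge w$, then
$$j*j*\mathbf 1_{[p,p']}\ge c_1w\quad\text{on }[p+\alpha+w,\ p'+\alpha+2w].$$
Iterate this $k$ times.
\end{proof}

\subsection{Large deviation estimates}

Fix $I=(s,t]\subset(0,T]$. For a tilt $g$, put
$$a_I(g)=\int_I\!\int_\R h(g)K,\qquad x_I(g)=\int_I\!\int_\R y(g-1)K .$$
The first estimate extracts a tilt and leaps from any displacement that is not too unlikely. The conditioning argument in it goes back to Csisz\'ar \cite{Cs}.

\begin{lemma}\label{lem:ldup}
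Suppose that $p:=\PP(|Z_{s,t}-z|\le1)\ge e^{-(L+1)T}$. Then there are a tilt $g$ and leaps $(t,y_1),\dots,(t,y_n)$ such that
$$a_I(g)+\sum_i\gamma(t,y_i)\le-\log p+o(T),\qquad x_I(g)+\sum_iy_i=z+o(T).$$
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, $\PP(\Sigma>CT)\le p/2$ for a suitable $C$. List the jumps in $I$ with $|y|>\rho$ in order of time, each rounded away from zero to an integer. On $\{\Sigma\le CT\}$ the list has at most $C(\log T)^5$ entries, each of size at most $CT+1$. So there are $e^{o(T)}$ possible lists. One of them, $(y_1,\dots,y_n)$, occurs together with $|Z_{s,t}-z|\le1$ with probability at least $pe^{-o(T)}$.

The probability of this list is at most $\prod_ie^{-\gamma(t,y_i)}$. Let $S^\circ$ be the sum of the jumps in $I$ with $|y|\le\rho$, and let
$$\mathcal A=\Big\{\Big|S^\circ-D(t)+D(s)+\sum_iy_i-z\Big|\le n+1\Big\}.$$
Short and long jumps are independent, so
\begin{equation}\label{eq:split}
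-\log\PP(\mathcal A)+\sum_i\gamma(t,y_i)\le-\log p+o(T).
\end{equation}

Conditionally on $\mathcal A$, the mean measure of $\Pi$ on $I\times[-\rho,\rho]$ has the form $gK$ with $0\le g\le1/\PP(\mathcal A)$. Set $g=1$ elsewhere. Then
$$x_I(g)=\E[S^\circ\mid\mathcal A]-D(t)+D(s)+\int_I\!\int_{|y|>\rho}yK .$$
The last integral is $o(1)$, which gives the assertion on the endpoint.

For bounded $\varphi$ supported in $I\times[-\rho,\rho]$, Jensen's inequality and \eqref{eq:campbell} give
$$\iint\varphi gK=\E\Big[\sum_\Pi\varphi\,\Big|\,\mathcal A\Big]\le\iint(e^\varphi-1)K-\log\PP(\mathcal A).$$
Take $\varphi=\log\max\{g,1/k\}$ and let $k\to\infty$. This yields $a_I(g)\le-\log\PP(\mathcal A)$, and \eqref{eq:split} concludes the proof.
\end{proof}

The second estimate realizes a given tilt together with $m$ additional jumps. Set $\ell=T/(\log T)^2$.

\begin{lemma}\label{lem:ldlow}
Let $g$ be a tilt with $a_I(g)\le(L+1)T$. For every integer $0\le m\le T$ and every bounded Borel function $\phi\ge0$,
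$$\E\phi(x-Z_{s,t})\ge T^{-2m}e^{-a_I(g)-o(T)}\inf\big\{(\nu_I^{*m}*\phi)(z):\ |z-x+x_I(g)|\le\ell/2\big\}.$$
\end{lemma}

\begin{proof}
Split $\Pi$ on $I\times\R$ into independent Poisson processes with intensities $K/T$ and $(1-1/T)K$. Let $S'$ and $S''$ be their sums. Since $\|\nu_I\|_1\le CT$, the law of $S'$ dominates
$$e^{-\|\nu_I\|_1/T}\frac{\nu_I^{*m}}{m!\,T^m}\ge e^{-C}T^{-2m}\nu_I^{*m}.$$
It therefore suffices to show that $\mathcal A=\{|S''-\int_I\int ygK|\le\ell/2\}$ has probability at least $e^{-a_I(g)-o(T)}$.

Let $\PP''$ be the law of the second process, and let $\mathbb Q$ be the Poisson law with intensity $gK$ on $I\times\R$. By \eqref{eq:young}, their relative entropy satisfies
$$\operatorname{Ent}(\mathbb Q\,|\,\PP'')=\int_I\!\int_\R h\Big(\frac g{1-1/T}\Big)(1-1/T)K\le a_I(g)+\frac2T\int_I\!\int_\R gK\le a_I(g)+C .$$
Under $\mathbb Q$, the sum has mean $\int_I\int ygK$ and variance $\int_I\int y^2gK\le C\rho T$. Hence $\mathbb Q(\mathcal A)\ge1-C/\log T$. Now apply the entropy inequality \cite[Appendix~1, Proposition~8.2]{KL},
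$$-\mathbb Q(\mathcal A)\log\PP''(\mathcal A)\le\operatorname{Ent}(\mathbb Q\,|\,\PP'')+\log2 .\qedhere$$
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Upper estimate in Theorem \ref{thm:set}}

Let $t=(1-\varepsilon)T$, fix an integer $N>L/(r_0\varepsilon)$, and put $t_j=jt/N$ and $Z_j=Z_{t_{j-1},t_j}$. We show that $U(t,x)\ge1/T$ implies $\operatorname{dist}(x,\Omega(T))=o(T)$. This proves \eqref{eq:set-up}.

We construct points $z_N=x,z_{N-1},\dots,z_0$. Suppose that $U(t_j,z_j)\ge e^{-(L+1)T}$. By \eqref{eq:tails}, for $C$ large the event $|Z_j|>CT$ contributes less than $U(t_j,z_j)/2$ to the bound in Lemma~\ref{lem:comp}(a). Cut $[-CT,CT]$ into unit intervals and keep the one with the largest contribution. We obtain $z_{j-1}$ such that
\begin{equation}\label{eq:back}
U(t_j,z_j)\le T^2e^{R(t_{j-1},t_j)}p_j\,U(t_{j-1},z_{j-1}),\qquad p_j=\PP(|Z_j-(z_j-z_{j-1})|\le1).
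\end{equation}
Since $p_j\le1$, every value $U(t_j,z_j)$ found in this way is at least $T^{-2N-1}e^{-LT}$. So the construction continues down to $z_0$, which lies in the support of $u_0$. Multiplying the inequalities \eqref{eq:back} and using $U\le1$ gives
$$\sum_{j>k}(-\log p_j)\le R(t_k,t)+(2N+1)\log T,\qquad0\le k<N .$$

In particular, Lemma~\ref{lem:ldup} applies on each interval $(t_{j-1},t_j]$. Join the resulting tilts and leaps, and put $g=1$ after time $t$. This gives a strategy $\sigma$ with $x(\sigma)=x+o(T)$ and $\mathcal C_\sigma(s)=0$ for $s>t$. For $t_k<s\le t_{k+1}$, and for $s=0$ with $k=0$,
$$\mathcal C_\sigma(s)\le R(t_k,t)+o(T)\le R(s,t)+LT/N+o(T)\le R(s,T),$$
because $R(t,T)\ge r_0\varepsilon T$. Thus $x(\sigma)\in\Omega(T)$. \qed

\subsection{Lower estimate in Theorem \ref{thm:set}}

Let $k_T=\lceil T/(\log T)^{3/2}\rceil$ and $\xi(T)=\xi_{k_T}$, with the notation of Lemma~\ref{lem:pos}. The following statement contains \eqref{eq:set-low}.

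\begin{proposition}\label{prop:low}
Let $0<\varepsilon<1$ and $\delta=\min\{1,r_0\varepsilon/10\}$. Then
$$\lim_{T\to\infty}\ \inf_{x\in\Omega_\delta(T)}U((1+\varepsilon)T,x+\xi(T))=1 .$$
\end{proposition}

\begin{proof}
Fix $N\ge10L/(r_0\varepsilon)$, and put $t_j=jT/N$, $I_j=(t_{j-1},t_j]$ and $R_j=R(t_{j-1},t_j)$ for $1\le j\le N$. Let $\sigma$ satisfy the constraint defining $\Omega_\delta(T)$. Then $\mathcal C_\sigma(0)\le(L+1)T$, so $\sigma$ has at most $C(\log T)^5$ leaps.

\emph{Step 1: distributing the leaps.} Assign each leap $(s_i,y_i)$ to an index $j(i)$ such that
$$t_{j(i)-1}<s_i,\qquad\int_{y_i-1}^{y_i+1}\nu_{I_{j(i)}}\ge N^{-1}e^{-\gamma(s_i,y_i)} .$$
This is possible by the definition of $\gamma$. Let $n_j$ be the number of leaps assigned to $j$, and set
$$a_j=a_{I_j}(g)+\sum_{j(i)=j}\gamma(s_i,y_i),\qquad x_j=x_{I_j}(g)+\sum_{j(i)=j}y_i .$$
Then $\sum_jx_j=x(\sigma)$, and
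\begin{equation}\label{eq:suffix}
\sum_{j>k}a_j\le\mathcal C_\sigma(t_k)\le\sum_{j>k}R_j+\delta T,\qquad0\le k<N .
\end{equation}

For $0\le j\le N$, let $J_j$ be the closed interval with center $\xi(T)+x_1+\dots+x_j$ and radius $(N+1-j)\ell$. We claim that, for $x\in J_j$,
\begin{equation}\label{eq:step}
\PP(x-Z_{t_{j-1},t_j}\in J_{j-1}')\ge e^{-a_j-o(T)},
\end{equation}
where $J_0'=I_0$ and $J_j'=J_j$ for $j\ge1$.

For $j\ge2$, use Lemma~\ref{lem:ldlow} with $\phi=\mathbf 1_{J_{j-1}}$ and $m=n_j$, and restrict the factors of $\nu_{I_j}^{*m}$ to the intervals $[y_i-1,y_i+1]$. Since $n_j\le\ell/2$, the function $\phi$ is then evaluated within $\ell$ of $x-x_j$, hence in $J_{j-1}$. For $j=1$, take $\phi=\mathbf 1_{I_0}$ and $m=n_1+2k_T$, and restrict $n_1$ of the factors in the same way. The remaining factors give $\nu_{I_1}^{*2k_T}*\phi\ge c^{k_T}$ on $J_0$, by Lemma~\ref{lem:pos} and $\ell=o(k_T)$. In both cases $m\log T=o(T)$, and \eqref{eq:step} follows.

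\emph{Step 2: following the strategy.} Let $\theta_0=T^{-1}e^{-LT/N}$, so that $u_0\ge\theta_0$ on $I_0$. Suppose that $U(t_{j-1},\cdot)\ge\theta_{j-1}$ on $J_{j-1}'$. On $[t_{j-1},t_j]$, the function
$$q(\tau)=\min\{\theta_0,\theta_{j-1}\}\exp\big(R(t_{j-1},\tau)-L(\tau-t_{j-1})/T\big)$$
is at most $1/T$. It is therefore admissible in Lemma~\ref{lem:comp}(b). With \eqref{eq:step}, we obtain
$$U(t_j,\cdot)\ge\theta_j:=\min\{\theta_0,\theta_{j-1}\}\,e^{R_j-a_j-o(T)}\quad\text{on }J_j .$$
By induction and \eqref{eq:suffix},
$$\theta_N\ge\theta_0\min_{0\le k<N}\exp\Big(\sum_{j>k}(R_j-a_j)-o(T)\Big)\ge e^{-(L/N+\delta)T-o(T)}\ge e^{-r_0\varepsilon T/4}.$$

\emph{Step 3: convergence to one.} Let $\underline f(v)=\min_{0\le v'\le v}\essinf_tf(t,v')$. This function is Lipschitz, positive on $[0,1)$ and zero at $1$, and $\underline f(v)\ge r_0/2$ for $v\le r_0/(2L)$. Let $q'=q\underline f(q)$ with $q(T)=e^{-r_0\varepsilon T/4}$. Then $q$ reaches $r_0/(2L)$ before time $(1+\varepsilon/2)T$, so $q((1+\varepsilon)T)\to1$. Lemma~\ref{lem:comp}(b), applied at the center of $J_N$, gives
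$$U((1+\varepsilon)T,x(\sigma)+\xi(T))\ge q((1+\varepsilon)T)\,\PP(|Z_{T,(1+\varepsilon)T}|\le\ell).$$
The probability is at least $1-CT/\ell^2$, which tends to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:front}}

We write the arguments for the right front; reflection gives the left one. Put
$$A=\max\{1,L/\eta\},\qquad\rho_1=\rho_1(T)=T/(\log T)^6,\qquad\psi(z)=e^z-1-z\ge0,$$
and
$$G_B(s,\lambda)=\frac{r(s)}\lambda+\int_{|y|\le B}\frac{\psi(\lambda y)}\lambda K(s,y)\dd y,\qquad
Y_B^+(T)=\inf_{\lambda(\cdot)}\int_0^TG_B(s,\lambda(s))\dd s,$$
with $\lambda(\cdot)$ as in \eqref{eq:X}. Define $Y_B^-$ by reflection. The functionals defining $X_B^+$ and $Y_B^+$ differ by a constant, and
\begin{equation}\label{eq:XY}
X_B^\pm(T)=Y_B^\pm(T)\pm D(T)+o(1)\qquad\text{for }B\ge\rho_1 .
\end{equation}
The quantity $Y_B^+$ is nondecreasing in $B$, and $\psi(\lambda y)/\lambda$ is nondecreasing in $\lambda$. For $\lambda\le\eta$,
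$$\lambda^2\partial_\lambda G_B=\int_{|y|\le B}h(e^{\lambda y})K\dd y-r\le C\lambda^2-r_0 .$$
Hence there is $\lambda_0\in(0,\eta)$, independent of $B$ and $T$, such that the infimum may be restricted to $\lambda(\cdot)\ge\lambda_0$. Extending such a function by the value $\lambda_0$ shows that, for a constant $C_0$,
\begin{equation}\label{eq:lip}
0\le Y_B^+(T)\le Y_B^+(T')+C_0(T-T'),\qquad0\le T'\le T .
\end{equation}

We first enclose the front between two cutoffs, at all large times.

\begin{proposition}\label{prop:sandwich}
For every $\varepsilon>0$, as $T\to\infty$,
\begin{itemize}
\item[(a)] $u(T,x)\to0$ uniformly for $x\ge X_{AT}^+(T)+\varepsilon T$;
\item[(b)] $u(T,x)\to1$ uniformly for $-X_{\rho_1}^-(T)+\varepsilon T\le x\le X_{\rho_1}^+(T)-\varepsilon T$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose $\lambda(\cdot)\ge\lambda_0$ within $1$ of the infimum in \eqref{eq:X}, with $B=AT$. Let $z(s)$ be $\max\operatorname{supp}u_0$ plus the integral in \eqref{eq:X} taken over $[0,s]$. Let $\omega(s)=e^{Ls}\int_0^s\int_{|y|>AT}K$. Consider the inequality
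\begin{equation}\label{eq:super}
u(s,x)\le e^{-\lambda(x-z(s))}+\omega(s),\qquad x\in\R .
\end{equation}
It holds at $s=0$ for every $\lambda>0$. It propagates across a step on which $\lambda(\cdot)=\lambda$: apply Lemma~\ref{lem:comp}(a), use $u\le1$ if a jump larger than $AT$ in modulus occurs, and use \eqref{eq:campbell} otherwise. Since $u\le1$, it also remains true when $\lambda$ is lowered. Thus \eqref{eq:super} holds at $s=T$ with $\lambda=\lambda_0$. As $\omega(T)\le CTe^{LT-2\eta AT}\to0$, part (a) follows.

(b) Fix $\delta\in(0,1]$ and $N\ge L/\delta$, and let $t_k=kT/N$. For a tilt $g$, write $e_g(s)=\int h(g(s,y))K(s,y)\dd y$, and let $x(g)$ be its endpoint without leaps. Let $V$ be the supremum of $x(g)$ under the convex constraints
\begin{equation}\label{eq:grid}
\int_{t_k}^T(e_g-r)\dd s\le0,\qquad0\le k<N .
\end{equation}
It is finite by \eqref{eq:young}, and $g=1$ satisfies the constraints strictly. The Lagrange multiplier theorem for convex programs \cite[Section~8.3]{Lu} then gives $w_k\ge0$ such that, with $w(s)=\sum_{t_k\le s}w_k$,
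$$x(g)-\int_0^Tw\,(e_g-r)\dd s\le V\qquad\text{for every tilt }g .$$
For $\kappa>0$, take $\lambda(s)=1/(w(s)+\kappa)$, which is nonincreasing, and $g=e^{\lambda(s)y}$ for $|y|\le\rho$. Since $y(e^{\lambda y}-1)-h(e^{\lambda y})/\lambda=\psi(\lambda y)/\lambda$,
$$Y_\rho^+(T)\le\int_0^TG_\rho(s,\lambda(s))\dd s=x(g)-\int_0^T(w+\kappa)(e_g-r)\dd s\le V+\kappa LT .$$
Hence $V\ge Y_\rho^+(T)$.

The endpoints of the tilts satisfying \eqref{eq:grid} form an interval. They belong to $\Omega_\delta(T)$, because $L/N\le\delta$. Together with the reflected bound, this gives
$$\big(-Y_{\rho(T)}^-(T),\ Y_{\rho(T)}^+(T)\big)\subset\Omega_\delta(T).$$
Apply this and Proposition~\ref{prop:low} at $T'=T/(1+\varepsilon')$. Since $\rho(T')\ge\rho_1(T)$, \eqref{eq:lip} gives $Y_{\rho(T')}^\pm(T')\ge Y_{\rho_1(T)}^\pm(T)-C_0\varepsilon'T$. For small $\varepsilon'$, part (b) follows from \eqref{eq:XY}.
\end{proof}

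Since $\rho_1\le T\le AT$, it remains to show that $Y_{AT}^+(T)-Y_{\rho_1}^+(T)=o(T)$ at the stated times. The next lemma does so when early short jumps are almost as efficient as long ones.

\begin{lemma}\label{lem:cut}
Let $0<\kappa<1$ and $\eta/2\le\beta<\beta'\le\infty$. Suppose that
\begin{equation}\label{eq:R1}
\int_0^T\!\int_{\rho_1<y\le AT}e^{\beta y}K\le1,
\end{equation}
and that either $\beta'=\infty$ or
\begin{equation}\label{eq:R2}
\int_0^{\kappa T}\!\int_{|y|\le\rho_1}\frac{\psi(\beta'y)}{\beta'}K>(C_0+1)T .
\end{equation}
Then
$$Y_{AT}^+(T)\le Y_{\rho_1}^+(T)+L\Big(\frac\kappa\beta+\frac1\beta-\frac1{\beta'}\Big)T+C .$$
\end{lemma}

\begin{proof}
Take $\lambda(\cdot)$ within $1$ of the infimum defining $Y_{\rho_1}^+(T)$, which is at most $C_0T$. By \eqref{eq:R2} and monotonicity, $\lambda<\beta'$ on $[\kappa T,T]$. Replace $\lambda$ by $\min\{\lambda,\beta\}$. The term $r/\lambda$ increases by at most $L/\beta$ on $[0,\kappa T]$, and by at most $L(1/\beta-1/\beta')$ afterwards. The term containing $\psi$ does not increase. Raising the cutoff to $AT$ then adds at most $C$, by \eqref{eq:R1} and the bounds $\psi(z)\le e^z$ for $z>0$ and $\psi(z)\le|z|$ for $z<0$.
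\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Suppose first that \eqref{eq:regular} holds. Fix $\kappa\in(0,1)$ and $\eta\le\beta<\beta''<\lambda_+^\out$. Fix $\beta'>\lambda_+^\out$, or $\beta'=\infty$ if $\lambda_+^\out=\infty$. The integral in \eqref{eq:R1} is at most $e^{-(\beta''-\beta)\rho_1}AT\,M(AT,\beta'')$, which tends to zero. For finite $\beta'$, condition \eqref{eq:regular} at $t=\kappa T$ gives \eqref{eq:R2} for large $T$. Letting $\kappa\to0$ and $\beta,\beta'\to\lambda_+^\out$ in Lemma~\ref{lem:cut} proves the theorem with $\mathcal E=\emptyset$.

In general, let $k$ be a large integer, $W=\exp(2^k)$ and $\Delta=6\log\log(W^2)=O(k)$. For $0<S\le W^3$, define
$$\beta_k(S)=\min\Big(\{k\}\cup\big\{\gamma(S,y)/y:\ y\in\mathbb Z,\ \sqrt W\le y\le S-1\big\}\Big).$$
This function is nonincreasing, with values in $[\eta,k]$ by \eqref{eq:tails}. Let
$$\mathcal E_k=\big\{T\in[W,W^2):\ \beta_k(Te^{-\Delta})>\beta_k(Te^\Delta)+1/k\big\}.$$
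After cancellation of the common part of the two integrals,
$$\int_{\log W}^{2\log W}\big[\beta_k(e^{\tau-\Delta})-\beta_k(e^{\tau+\Delta})\big]\dd\tau\le2\Delta k .$$
Hence $\int_{\mathcal E_k}\mathrm dT/T\le2\Delta k^2=O(k^3)$. Let $\mathcal E$ be the union of the sets $\mathcal E_k$ and of their analogues for the reflected kernel. Only indices $k\le\log_2\log t$ meet $[1,t]$, which gives the stated bound on $\mathcal E$.

Let $T\in[W,W^2)\setminus\mathcal E_k$, and note that $Te^{-\Delta}\le\rho_1$ and $AT+1\le Te^\Delta\le W^3$. Put $\beta_*=\beta_k(Te^\Delta)$, $\beta=\beta_*-1/k$ and $\kappa=e^{-\Delta}$. For each integer $y\in[\rho_1,AT]$, the interval $[y-1,y+1]$ contributes at most
$$e^{\beta(y+1)-\beta_*y}\le e^{k-\sqrt W/k}$$
to \eqref{eq:R1}. There are at most $W^3$ such integers, so \eqref{eq:R1} holds.

If $\beta_*+1/k\ge k$, take $\beta'=\infty$; then $\beta\ge k-1$. Otherwise $\beta_k(\kappa T)\le\beta_*+1/k<k$. So some $y\in[\sqrt W,\rho_1-1]$ satisfies $\gamma(\kappa T,y)\le(\beta_*+1/k)y$. With $\beta'=\beta_*+2/k$, the left side of \eqref{eq:R2} is at least $(2\beta')^{-1}e^{y/k-\beta'}$, which exceeds $(C_0+1)W^2$. In both cases Lemma~\ref{lem:cut} gives $Y_{AT}^+(T)-Y_{\rho_1}^+(T)\le CT/k$, and $k\to\infty$ with $T$.
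\end{proof}

\subsection{Proof of Theorem \ref{thm:speeds}}

By Assumptions~\ref{ass:k} and~\ref{ass:mean}, $D(t)/t\to\bar d:=\int y\,\overline K(\mathrm dy)$. Set
$$\widetilde H(\lambda)=H(\lambda)-\bar d\lambda=\bar r+\int_\R\psi(\lambda y)\overline K(\mathrm dy).$$
The function $(\widetilde H(\lambda)-\bar r)/\lambda$ is positive and nondecreasing on $(0,\infty)$. Hence $\inf_{\lambda>0}\widetilde H(\lambda)/\lambda>0$. By reflection, $-c_-^\inn<\bar d<c_+^\inn$. The same monotonicity gives
\begin{equation}\label{eq:cap}
\frac{\widetilde H(\lambda)}\lambda\le\frac{\widetilde H(\mu)}\mu+\bar r\Big(\frac1\lambda-\frac1\mu\Big),\qquad0<\lambda<\mu .
\end{equation}

\emph{Upper estimates.} Let $0<\lambda<\lambda'$, and let $T\to\infty$ along a set on which $M(AT,\lambda')$ is bounded. For each $n$,
$$\frac1T\int_0^T\!\int_{n<y\le AT}e^{\lambda y}K\le Ae^{-(\lambda'-\lambda)n}M(AT,\lambda').$$
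Use the constant function $\lambda$ in \eqref{eq:X}, apply weak convergence to $\min\{e^{\lambda y},e^{\lambda n}\}-1$, and let $n\to\infty$. This gives
$$\limsup X_{AT}^+(T)/T\le H(\lambda)/\lambda$$
along that set. If $\lambda<\lambda_+^\out$, we may use all large $T$. If $\lambda<\lambda_+^\inn$, we may use some sequence. Proposition~\ref{prop:sandwich}(a) now proves (ii) and (iv).

\emph{Lower estimates.} We tilt the bounded jumps at all times, and spend the remaining growth on early long jumps at the price $\lambda$ per unit length.

\begin{lemma}\label{lem:reach}
Let $\lambda>0$, $0<\delta\le1$ and $0<v<\inf_{0<\mu\le\lambda}\widetilde H(\mu)/\mu$.
\begin{itemize}
\item[(a)] For all large $T$, $[0,(v-\bar r/\lambda-\delta)T]\subset\Omega_\delta(T)$.
\item[(b)] There is $\kappa>0$ such that, along any sequence $T\to\infty$ with $M(\kappa T,\lambda)\to\infty$, eventually $[0,(v-\delta)T]\subset\Omega_\delta(T)$.
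\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde H_n(\mu)=\bar r+\int_{|y|\le n}\psi(\mu y)\overline K(\mathrm dy)$. These continuous functions increase to $\widetilde H$. By compactness we can choose $n$ with $\widetilde H_n(\mu)>v\mu$ on $[0,\lambda]$. We may also assume that $\overline K(\{\pm n\})=0$ and $\overline K([-n,n]\setminus\{0\})>0$.

If $\widetilde H_n'(\lambda)\ge v$, choose $\mu\in(0,\lambda]$ with $\widetilde H_n'(\mu)=v$. Otherwise let $\mu=\lambda$. Then $v_1:=\widetilde H_n'(\mu)$ lies in $(0,v]$, and $v_1\ge v-\bar r/\lambda$ by convexity. Let $g_0=e^{\mu y}$ for $|y|\le n$ and $g_0=1$ elsewhere. By Assumption~\ref{ass:mean}, uniformly in $s\in[0,T]$,
\begin{equation}\label{eq:base}
\begin{aligned}
x(g_0)&=v_1T+o(T),\\
\mathcal C_{g_0}(s)-R(s,T)&=(T-s)\big(\mu v_1-\widetilde H_n(\mu)\big)+o(T)\le-\mu(v-v_1)(T-s)+o(T).
\end{aligned}
\end{equation}
Replacing a tilt $g$ by $1+\vartheta(g-1)$, $0\le\vartheta\le1$, does not increase the cost, and neither does deleting a leap. This proves (a), and also (b) when $v_1=v$.

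Suppose that $v_1<v$, so that $\mu=\lambda$, and put $z=(v-v_1)T$. Choose
$$0<\kappa<\min\{v_1,\delta/2,\delta/(3L)\},\qquad n'\ge\max\{n,1,3v/\delta\}.$$
The integral of $e^{\lambda y}K$ over $(0,\kappa T)\times(-\infty,n']$ is $O(T)$. Since $M(\kappa T,\lambda)\to\infty$, at least one of the following holds for large $T$:
$$\text{(I)}\quad\int_0^{\kappa T}\!\int_{n'<y\le\rho}e^{\lambda y}K\ge vT,\qquad\qquad\text{(II)}\quad\int_0^{\kappa T}\!\int_{\rho<y\le\kappa T}e^{\lambda y}K\ge T .$$

In case (I), change $g_0$ to $1+\theta e^{\lambda y}$ on $(0,\kappa T)\times(n',\rho]$. Choose $\theta\in(0,1]$ so that the endpoint increases by exactly $z$. Since $h(1+w)\le w\log(1+w)$ and $\log(1+\theta e^{\lambda y})\le\lambda y+1$, the added cost is at most $(\lambda+1/n')z$.

In case (II), cover $(\rho,\kappa T]$ by at most $T$ intervals $[y-1,y+1]$ with $\rho\le y\le\kappa T$. One of them satisfies $\gamma(\kappa T,y)\le\lambda(y+1)$. Add $m=\lfloor z/y\rfloor$ copies of the leap $(\kappa T,y)$ to $g_0$. The endpoint increases by at least $z-\kappa T$, and the added cost is at most $\lambda z+o(T)$.

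In both cases the new strategy $\sigma$ has the same cost as $g_0$ for $s>\kappa T$. For $s\le\kappa T$, \eqref{eq:base} gives
$$\mathcal C_\sigma(s)-R(s,T)\le\mathcal C_\sigma(0)-R(0,T)+L\kappa T\le z/n'+L\kappa T+o(T)\le\delta T .$$
So $x(\sigma)\in\Omega_\delta(T)$, and $x(\sigma)\ge(v-\delta)T$. In case (I), scaling the tilt shows that $[0,x(\sigma)]\subset\Omega_\delta(T)$. In case (II), scaling the tilt and deleting leaps give the intervals $[jy,\,jy+x(g_0)]$ for $0\le j\le m$. They cover $[0,x(\sigma)]$, because $y\le\kappa T<x(g_0)$.
\end{proof}

Let $\Lambda$ be $\lambda_+^\inn$ or $\lambda_+^\out$, let $c$ be the corresponding speed, and let $0<v<c-\bar d$. Fix a small $\varepsilon>0$, and take $\delta$ from Proposition~\ref{prop:low}.

If $\Lambda=\infty$, use Lemma~\ref{lem:reach}(a) with $\bar r/\lambda\le\delta$. If $\Lambda<\infty$, then by \eqref{eq:cap} the hypothesis of the lemma holds for some $\lambda>\Lambda$, and we use part (b). In that case $M(t,\lambda)\to\infty$ as $t\to\infty$ if $\Lambda=\lambda_+^\inn$, and along a sequence if $\Lambda=\lambda_+^\out$. Therefore
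$$[0,(v-2\delta)T]\subset\Omega_\delta(T)$$
for all large $T$ if $\Lambda=\lambda_+^\inn$, and along a sequence if $\Lambda=\lambda_+^\out$. By reflection, for $0<v'<c_-^\inn+\bar d$ we have $[-(v'-2\delta)T,0]\subset\Omega_\delta(T)$ for all large $T$. Apply Proposition~\ref{prop:low}, and recall that $D(t)=\bar dt+o(t)$. Since $\varepsilon$, $v$ and $v'$ are arbitrary, (i) and (iii) follow. \qed

\begin{proof}[Proof of Corollary \ref{cor:JZ}]
Assumption~\ref{ass:mean} holds by dominated convergence. The envelope gives $i_+\le\lambda_+^\out$, hence $c_+^\inn\le c_+^\out\le c_+^*$. All three are equal if $\lambda_+^\inn=i_+$, that is, if $M(t,\lambda)\to\infty$ for every $\lambda>i_+$.

Suppose that $\lambda_+^\inn>i_+$. By weak convergence, $H$ is finite on $(0,\lambda_+^\inn)$, and hence smooth there. The function $\lambda H'-H$ is increasing on this interval and has the sign of $(H/\lambda)'$. Thus $c_+^\inn<c_+^*$ exactly when $i_+H'(i_+)<H(i_+)$, which is the strict endpoint case.
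\end{proof}

\section{Examples}\label{sec:ex}

The first example evaluates \eqref{eq:X} for a time-independent kernel, the situation of \cite{DJ}. Concave majorants play the same role in the random energy models of \cite{BK}.

\begin{example}\label{ex:auto}
Let $K=J(y)$, with $r$ arbitrary. Let
$$c(p)=\inf_{\lambda>0}\frac1\lambda\Big(p+\int_\R J(y)(e^{\lambda y}-1)\dd y\Big)$$
be the speed for the constant growth rate $p$. Let $\hat r_T$ be the derivative of the least concave majorant of $s\mapsto R(0,s)$ on $[0,T]$. Then Theorem~\ref{thm:front} holds with $\mathcal E=\emptyset$, and
$$X^+(T)=\int_0^Tc(\hat r_T(s))\dd s+o(T).$$
\end{example}

\begin{proof}
Define $c_T$ like $c$, with $J$ restricted to $[-T,T]$. We have $\int_0^s(r-\hat r_T)\le0$, with equality at $s=T$. Summation by parts gives $\int_0^T(r-\hat r_T)/\lambda\ge0$ for nonincreasing $\lambda(\cdot)$. So $X^+(T)\ge\int_0^Tc_T(\hat r_T)$.

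Conversely, cut $[r_0,L]$ into intervals of length at most $\varepsilon$. Their preimages under $\hat r_T$ are intervals at whose ends the majorant touches $R(0,\cdot)$. Hence $r$ and $\hat r_T$ have the same integral on each preimage. On each of them, let $\lambda$ minimize over $[\lambda_0,1/\varepsilon]$ the quotient defining $c_T(p)$, where $p$ is the left end of the corresponding interval. These minimizers are nondecreasing in $p$, so $\lambda(\cdot)$ is nonincreasing. By \eqref{eq:cap}, the restriction $\lambda\le1/\varepsilon$ costs at most $L\varepsilon$. Thus $X^+(T)\le\int_0^Tc_T(\hat r_T)+C\varepsilon T$.

Finally, $c_T\to c$ pointwise, by \eqref{eq:cap} and the compactness argument at the start of the proof of Lemma~\ref{lem:reach}. The convergence is uniform on $[r_0,L]$, since the functions $c_T$ are $1/\lambda_0$-Lipschitz there.
\end{proof}

The other two examples modify \cite[Example~5.2]{JZ}. From now on, $f=1-u$ and $J=\frac1{100}\mathbf 1_{[0,1]}$. Every kernel below equals $J$ for $t\ge1$ and has a thin-tailed envelope. Thus $\overline K=J$ is a uniform mean, and
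$$H(\lambda)=1+\frac1{100}\Big(\frac{e^\lambda-1}\lambda-1\Big).$$
As computed in \cite{JZ}, $H(\lambda)/\lambda$ decreases strictly to its minimum $\hat c$ at a point $\hat\lambda\in(5,6)$. Let $y_1=2$ and $y_{n+1}=\exp(y_n^2)$.

\begin{example}\label{ex:nospeed}
(a) Let $\alpha\ge0$ and $K=J(y)+e^{-y}\mathbf 1_{\{y>0,\ t<e^{-\alpha y}\}}$. Then the rightward spreading speed exists and equals $H(\lambda)/\lambda$ at $\lambda=\min\{1+\alpha,\hat\lambda\}$. For $\alpha=0$ this is $c_+^*$, although the endpoint assumption of \cite{JZ} fails.

(b) Let $0<\lambda_1<\lambda_2<\infty$ and
$$K=J(y)+\mathbf 1_{\{t<1\}}\Big(e^{-\lambda_2y}\mathbf 1_{\{y>0\}}+\sum_{n\ge1}e^{-\lambda_1y_n}\mathbf 1_{[y_n,y_n+1]}(y)\Big).$$
Then $\lambda_+^\out=\lambda_1$ and $\lambda_+^\inn=\lambda_2$. Hence every pair $\hat c\le c_+^\inn<c_+^\out<\infty$ occurs, and no rightward spreading speed exists for such kernels.
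\end{example}

\begin{proof}
In (a), the time integral of $K-J$ is $e^{-(1+\alpha)y}$ for $y>0$, so both exponents equal $1+\alpha$.

In (b), $M(\cdot,\lambda)$ is bounded for $\lambda<\lambda_1$, while $M(y_n+1,\lambda)\to\infty$ for $\lambda>\lambda_1$. For $\lambda<\lambda_2$, the sequence
$$M(y_{n+1},\lambda)\le O(1)+ne^{\lambda(y_n+1)}/y_{n+1}$$
is bounded. For $\lambda>\lambda_2$, $M(t,\lambda)\to\infty$. Now apply Theorem~\ref{thm:speeds}.
\end{proof}

The last example shows that leaps are needed in Definition~\ref{def:strategy}, and that $\mathcal E$ cannot be omitted from Theorem~\ref{thm:front}, whatever formula is used for the ends of the interval.

\begin{example}\label{ex:island}
Let $K=J(y)+\mathbf 1_{\{t<1\}}\sum_{n\ge1}e^{-y_n}\mathbf 1_{[y_n,y_n+1]}(y)$ and $t_n=\frac32y_n$. There are points $x_n$ and $x_n'$ with $x_n/t_n\to\frac1{200}$ and $x_n'/t_n\to\frac23+\frac1{200}$ such that
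$$u(t_n,x_n)\to1,\qquad u(t_n,t_n/2)\to0,\qquad u(t_n,x_n')\to1 .$$
\end{example}

\begin{proof}
Let $T=\frac54y_n$. Since $\gamma(1,y_n)\le y_n\le R(1,T)$, the strategy with $g=1$ and the single leap $(1,y_n)$ shows that $y_n\in\Omega(T)$. Also $0\in\Omega(T)$, and $D(t)=t/200+O(1)$. Theorem~\ref{thm:set} with $\varepsilon=1/5$ gives the first and third limits.

All jumps are positive and $t_n/2=\frac34y_n$. So, for large $n$, $u_0(t_n/2-S_{0,t_n})$ vanishes if a jump of size at least $y_n$ occurs. Using $u_0(x)\le Ce^{-5x}$, Lemma~\ref{lem:comp}(a) and \eqref{eq:campbell}, we find
$$u(t_n,t_n/2)\le C\exp\Big(\big(H(5)-\tfrac52\big)t_n+ne^{5(y_{n-1}+1)}\Big).$$
The last term in the exponent is $o(t_n)$, and $H(5)<1.3$. This proves the second limit.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{ADR} M. Alfaro, L. Du and L. Rossi, The asymptotic invasion shape for nonlocal Fisher-KPP equations, arXiv:2612.12870.
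\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
\bibitem{BN} H. Berestycki and G. Nadin, Asymptotic spreading for general heterogeneous Fisher-KPP type equations, Mem. Amer. Math. Soc. 280 (2022).
\bibitem{BK} A. Bovier and I. Kurkova, Derrida's generalized random energy models 2: models with continuous hierarchies, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 481--495.
\bibitem{Cs} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, Ann. Probab. 12 (1984), 768--793.
\bibitem{DJ} A. Ducrot and Z. Jin, Spreading properties for non-autonomous Fisher-KPP equations with nonlocal diffusion, J. Nonlinear Sci. 33 (2023); arXiv:2201.05794.
\bibitem{ES} L. C. Evans and P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, Indiana Univ. Math. J. 38 (1989), 141--172.
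\bibitem{FZ} M. Fang and O. Zeitouni, Branching random walks in time inhomogeneous environments, Electron. J. Probab. 17 (2012); arXiv:1112.1113.
\bibitem{Fi} R. A. Fisher, The wave of advance of advantageous genes, Ann. Eugenics 7 (1937), 355--369.
\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, Ann. Probab. 13 (1985), 639--675.
\bibitem{GGN} J. Garnier, T. Giletti and G. Nadin, Maximal and minimal spreading speeds for reaction diffusion equations in nonperiodic slowly varying media, J. Dynam. Differential Equations 24 (2012), 521--538.
\bibitem{GLL} H. Guo, W.-T. Li and B. Liu, Propagation dynamics for multidimensional nonlocal diffusion equations: a general Freidlin-G\"artner formula, arXiv:2606.13050.
\bibitem{HN} F. Hamel and G. Nadin, Spreading properties and complex dynamics for monostable reaction-diffusion equations, Comm. Partial Differential Equations 37 (2012), 511--537.
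\bibitem{JZ} Z. Jin and T. Zhou, Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels, arXiv:2606.15226.
\bibitem{KL} C. Kipnis and C. Landim, Scaling Limits of Interacting Particle Systems, Springer, 1999.
\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou S\'er. Int. A 1 (1937), 1--25.
\bibitem{LP} G. Last and M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.
\bibitem{Lu} D. G. Luenberger, Optimization by Vector Space Methods, Wiley, 1969.
\bibitem{Ma} B. Mallein, Maximal displacement of a branching random walk in time-inhomogeneous environment, Stochastic Process. Appl. 125 (2015), 3958--4019; arXiv:1307.4496.
\bibitem{NR} G. Nadin and L. Rossi, Propagation phenomena for time heterogeneous KPP reaction-diffusion equations, J. Math. Pures Appl. 98 (2012), 633--653.
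\bibitem{WZ} H. F. Weinberger and X.-Q. Zhao, An extension of the formula for spreading speeds, Math. Biosci. Eng. 7 (2010), 187--194.
\bibitem{XLR} W.-B. Xu, W.-T. Li and S. Ruan, Spatial propagation in nonlocal dispersal Fisher-KPP equations, J. Funct. Anal. 280 (2021), 108957.
\end{thebibliography}
\end{small}

\end{document}
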